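\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}

\begin{document}

\title{\textsc{Predicting the Unpredictable under Ambiguity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a decision maker who samples objects that she cannot conceive of in advance and who need not have sharp probabilities. Suppose that her preferences are invariant to the order of sampling and that she has sharp odds between objects she has already seen. Under subjective expected utility, these conditions do not imply ``reverse'' Bayesianism. We prove that they do imply it once novelty is ambiguous. Ambiguity about novelty after a single history with $k$ known objects and some repetition forces ``reverse'' Bayesianism after every history with at most $k$ known objects. If such ambiguity occurs for arbitrarily large $k$, then the odds between objects seen $n_i$ and $n_j$ times must be $(n_i-\alpha)/(n_j-\alpha)$ for one constant $\alpha$, and all her priors are Gibbs partitions of type $\alpha$. We assume no functional form, no attitude toward ambiguity, and no sufficientness postulate. For ambiguity that extends to known objects, we prove an ambiguous version of Kingman's paintbox theorem, a problem left open by Schipper (2025). One indifference condition characterizes the uncertainty averse preferences for which the unknown parameter is a set of urns.\\
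\\
\noindent {\bf Keywords}: Awareness of unawareness, ``reverse'' Bayesianism, ambiguity, exchangeable random partitions, Gibbs partitions, Kingman's theorem.\\

\noindent {\bf JEL Classification Numbers}: D81, D83
\end{abstract}

\newpage

\section{Introduction}

Consider a virologist who sequences one specimen a day. She cannot name the strains that she will find, but she can bet on which days will yield the same strain. Suppose that she has seen one strain twice and another once, and that on the fourth day she discovers a third. Should the discovery change her odds between the first two? ``Reverse'' Bayesianism (Karni and Vier{\o}, 2013) says no. It is the benchmark for belief change under growing awareness, and it is usually obtained by postulating that certain preferences before and after the discovery agree. Is there an argument for it that does not start from such a postulate?

Schipper (2025) brought this question to the theory of exchangeable random partitions. He gave subjective expected utility foundations for the prediction rules of De Morgan, Ewens (1972), Pitman (1995), and Zabell (1997), all of which are ``reverse'' Bayesian. He also observed that exchangeability alone is not enough. To see why, let the virologist put probability one half on De Morgan's rule and one half on there being just two equally common strains. Her odds in favor of the strain seen twice are $5:4$ before the discovery and $2:1$ after it. Finally, Schipper noted that a sharp probability for novelty is a lot to ask. He left open the treatment of ambiguous beliefs, and in particular an ambiguous version of Kingman's (1978) theorem.

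One might expect that allowing for ambiguity makes ``reverse'' Bayesianism harder to obtain. Our main result says the opposite. We keep two features of the expected utility model: the order of sampling is irrelevant, and the odds between known objects are sharp. These odds may depend on the history in any way. We show that if novelty is ambiguous, then the decision maker \emph{must} be ``reverse'' Bayesian (Theorem~\ref{local}). If the ambiguity lasts, then after $T$ draws with $k$ distinct objects, all her priors agree that
$$\mbox{Cond. prob. of object } j, \mbox{ given that the next object is known} \ = \ \frac{n_j-\alpha}{T-\alpha k},$$
where $n_j$ is the number of times that $j$ has occurred and $\alpha$ is a constant revealed by a single bet (Theorem~\ref{gibbs}). This is the part of the Pitman--Zabell rule that concerns known objects. Zabell derives it from postulates on which statistics matter for prediction. Here it follows from the inability to price novelty. The virologist above can violate ``reverse'' Bayesianism only because she has a sharp probability of a discovery.

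The idea is as follows. Symmetry and sharp odds imply that any two priors agree on the distribution of the sample given the number of distinct objects. Their likelihood ratio is therefore a function of $T$ and $k$. It is also a martingale. Wherever it moves, the martingale equation determines the probability of novelty from $T$ and $k$ alone. A discovery then carries no information about which of the known objects are frequent, and this is ``reverse'' Bayesianism. That argument covers only the histories after which novelty is ambiguous. We use analytic continuation in the number of draws to show that one such history is enough.

What if the odds between known objects are ambiguous too? Kingman's theorem says that an exchangeable Bayesian acts as if all draws came from one unknown urn. We characterize the uncertainty averse decision makers who act as if there were an unknown \emph{set} of urns, and any draw might come from any urn in the set (Theorem~\ref{kingman}). They may also perceive ambiguity about which set it is. When they do not, they have a unique prior over these sets, up to behavioral equivalence (Theorem~\ref{unique}).

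Our work is related to three literatures. In the literature on unawareness, Karni and Vier{\o} (2013, 2017) derive ``reverse'' Bayesianism from consistency axioms across levels of awareness. Dominiak and Tserenjigmid (2022) study maxmin preferences in which old states stay unambiguous and new ones need not, again under axioms that link preferences before and after a discovery. In Grant, Meneghel, and Tourky (2022), new events start out ambiguous. We share the view that novelty is a source of ambiguity, but we use it to derive the link across levels of awareness.

In the literature on species sampling, Gnedin and Pitman (2006) classify the Gibbs partitions and note that the number of distinct objects is a sufficient statistic for those of a given type. Our Corollary~\ref{sufficiency} is a converse. De Blasi et al.\ (2015) and Bacallado et al.\ (2017) characterize Gibbs partitions by assuming that the probability of novelty depends only on $T$ and $k$. We derive this property, and our last step from it to the Gibbs form is their result. Albuquerque, Mac\^edo, and Ospina (2026) study sufficiency and the Gibbs form for partitions generated by $\Lambda$-coalescents. Walley (1996) proposes a particular imprecise prediction rule for an unknown sample space.

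In the literature on symmetry under ambiguity, outcomes carry labels. Epstein and Seo (2010) prove two de Finetti theorems for maxmin preferences. In one, the parameter is ambiguous but the experiments are identical, a case developed further by Cerreia-Vioglio et al.\ (2013) and Al-Najjar and De Castro (2014). In the other, there is a single prior over ``IID'' utilities, which are defined by a product rule. Epstein and Seo (2015) treat belief functions. We show by example that for partitions, the product rule does not deliver urns. Our axiom does, and it allows both kinds of ambiguity at once. Our use of partial exchangeability to obtain independent but non-identical draws is related to Cozman (2012).

Section~\ref{setup} sets up the model. Section~\ref{RB} derives ``reverse'' Bayesianism and the prediction rule. Section~\ref{PE} contains the ambiguous version of Kingman's theorem, and Section~\ref{discussion} discusses the scope of the results. All proofs are in the appendix.

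\section{``Delabeled'' Preferences without Expected Utility\label{setup}}

Let $\Pi^T$ be the set of partitions of $[T]:=\{1,\dots,T\}$. We call $\pi\in\Pi^T$ a \emph{history}. Two sampling times lie in the same cell if the same object is drawn at both. The $|\pi|$ cells are listed in order of appearance and have sizes $n_1,\dots,n_{|\pi|}$. The history \emph{has a repetition} if $|\pi|<T$. We write $\pi+j$ for the history in which time $T+1$ joins cell $j$, and $\pi+\bullet$ for the history in which it starts a new cell.

The state space $\Omega$ is the set of partitions of $\mathbb{N}=\{1,2,\dots\}$. It is compact and metrizable in the topology generated by the histories. The set $\Delta(\Omega)$ of Borel probability measures carries the weak topology. We write $P(\pi)$ for the probability that history $\pi$ occurs. The measure $P$ has \emph{full support} if $P(\pi)>0$ for all $\pi$. It is \emph{exchangeable} if $P(\pi)$ depends only on the unordered cell sizes.

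An \emph{act} is a function $f:\Omega\to\mathbb{R}$ that depends only on the restriction of the partition to some finite set of times. Payoffs are in utils, so that averages of acts can be read as objective randomizations. The space $\mathcal{F}$ of acts carries the supremum norm. Real numbers denote constant acts, and $1_\pi$ pays $1$ if $\pi$ occurs and $0$ otherwise. If $f$ depends on $[n]$ and $t_1,\dots,t_n$ are distinct times, then $f\langle t_1,\dots,t_n\rangle$ is the act in which $t_i$ takes the role of $i$. For a finite permutation $\sigma$ of $\mathbb{N}$, let $\sigma f:=f\langle\sigma(1),\dots,\sigma(n)\rangle$.

\begin{assumption}\label{basic}
The preference $\succeq$ on $\mathcal{F}$ is complete and transitive, and its upper and lower contour sets are closed. If $f\geq g$, then $f\succeq g$. If $x>y$ are constants, then $x\succ y$.
\end{assumption}

Under Assumption~\ref{basic}, each act has a unique certainty equivalent $U(f)$. The function $U$ is continuous and monotone and represents $\succeq$.

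\begin{property}[Symmetry]\label{sym}
For every act $f$ and finite permutation $\sigma$, $\sigma f\sim f$.
\end{property}

We need to say which bets the decision maker can price sharply. The following notion is a variant of the crisp acts of Ghirardato, Maccheroni, and Marinacci (2004).

\begin{definition}
An act $b$ is \emph{neutral} if $f+\lambda b\sim f$ for all $f\in\mathcal{F}$ and $\lambda\in\mathbb{R}$. The set of \emph{revealed priors} is
$$\mathcal{P}:=\left\{P\in\Delta(\Omega): \int b\,dP=0 \mbox{ for every neutral } b\right\}.$$
\end{definition}

In words, she is willing to take either side of a neutral bet, at any stake and whatever else she holds. A maxmin decision maker regards a bet as neutral exactly when it is fair under each of her priors, so $\mathcal{P}$ contains those priors. In general we have:

\begin{proposition}\label{priors}
Under Assumption~\ref{basic}, $\mathcal{P}$ is nonempty. If $\int f\,dP\geq\int g\,dP$ for all $P\in\mathcal{P}$, then $f\succeq g$. In particular, $b$ is neutral if and only if $\int b\,dP=0$ for all $P\in\mathcal{P}$.
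\end{proposition}

\section{Ambiguous Novelty and ``Reverse'' Bayesianism\label{RB}}

We start with two properties that hold for every expected utility maximizer whose prior has full support.

\begin{property}[Non-Null Histories]\label{nonnull}
For no history $\pi$ is $1_\pi$ neutral.
\end{property}

\begin{property}[Sharp Odds between Known Objects]\label{sharp}
For every history $\pi$ and all $i,j\leq|\pi|$, there is a number $\rho_\pi(i,j)>0$ such that $1_{\pi+i}-\rho_\pi(i,j)\,1_{\pi+j}$ is neutral.
\end{property}

This is a bet on object $i$ against object $j$. It is called off unless $\pi$ occurs and one of the two objects is drawn next. By Property~\ref{nonnull}, the odds $\rho_\pi(i,j)$ are unique. Note that Property~\ref{sharp} does not relate the odds after one history to the odds after another.

\begin{definition}
The decision maker is \emph{``reverse'' Bayesian after $\pi$} if $\rho_{\pi+\bullet}(i,j)=\rho_\pi(i,j)$ for all $i,j\leq|\pi|$. \emph{Novelty is ambiguous after $\pi$} if there is no $x\in\mathbb{R}$ such that $1_{\pi+\bullet}-x1_\pi$ is neutral.
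\end{definition}

Under subjective expected utility, the first notion is the invariance of likelihood ratios studied by Schipper (2025). The second says that a bet on a discovery has no sharp price.

\begin{theorem}\label{local}
Let $\succeq$ satisfy Assumption~\ref{basic} and Properties~\ref{sym} to~\ref{sharp}. Suppose that novelty is ambiguous after some history that has $k$ cells and a repetition. Then the decision maker is ``reverse'' Bayesian after every history, of any length, that has at most $k$ cells.
\end{theorem}

The hypothesis of Theorem~\ref{local} concerns one history and the conclusion concerns infinitely many. To reach all histories, we need only that ambiguity does not end at some fixed number of known objects.

\begin{property}[Lasting Ambiguity]\label{lasting}
For every $k$, novelty is ambiguous after some history that has at least $k$ cells and a repetition.
\end{property}

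For $\alpha\in[-\infty,1)$, let $W_\alpha(s):=\prod_{u=1}^{s-1}\frac{u-\alpha}{1-\alpha}$, with $W_{-\infty}\equiv1$. The set $\mathcal{G}_\alpha$ of \emph{Gibbs partitions of type $\alpha$} consists of those $P\in\Delta(\Omega)$ for which there are numbers $\Lambda(T,k)\geq0$ with
$$P(\pi)=\Lambda(T,|\pi|)\prod_{j=1}^{|\pi|}W_\alpha(n_j)\qquad\mbox{for all } T \mbox{ and } \pi\in\Pi^T.$$
For $\alpha=-\infty$, the fractions below are read as limits.

\begin{theorem}\label{gibbs}
Let $\succeq$ satisfy Assumption~\ref{basic} and Properties~\ref{nonnull} and~\ref{lasting}. Then $\succeq$ satisfies Properties~\ref{sym} and~\ref{sharp} if and only if there is $\alpha\in[-\infty,1)$ such that for all $f,g\in\mathcal{F}$,
\begin{equation}\label{dominance}
\int f\,dP\geq\int g\,dP \ \mbox{ for all } P\in\mathcal{G}_\alpha \quad\mbox{ implies }\quad f\succeq g.
\end{equation}
In this case $\mathcal{P}\subseteq\mathcal{G}_\alpha$, and after every history,
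\begin{equation}\label{odds}
\rho_\pi(i,j)=\frac{n_i-\alpha}{n_j-\alpha}.
\end{equation}
The parameter is unique. If $\rho$ denotes the odds of the first object against the second after $\{\{1,2\},\{3\}\}$, then $\rho\geq1$ and $\alpha=(\rho-2)/(\rho-1)$, with $\alpha=-\infty$ when $\rho=1$.
\end{theorem}

By equation~(\ref{odds}), the odds between two objects are changed neither by a discovery nor by a draw of a third known object. Each revealed prior predicts according to
$$P(\pi+\bullet\mid\pi)=\gamma_P(T,k),\qquad P(\pi+j\mid\pi)=\bigl(1-\gamma_P(T,k)\bigr)\frac{n_j-\alpha}{T-\alpha k},$$
where $k=|\pi|$ and only the function $\gamma_P$ varies with the prior.

Gnedin and Pitman (2006) show that $\mathcal{G}_\alpha$ is the set of mixtures of a one-parameter family. The parameter is the number of objects in the population if $\alpha<0$, Ewens' $\theta$ if $\alpha=0$, and the limit of $k/T^\alpha$ if $\alpha>0$. So condition~(\ref{dominance}) says that all ambiguity concerns this one number. The theorem is silent on how she responds to that ambiguity. For example, she may be a maxmin decision maker over the Pitman--Zabell priors with a fixed $\alpha\in[0,1)$ and $\theta\in[\theta_0,\theta_1]$, where $-\alpha<\theta_0<\theta_1$. Then Properties~\ref{sym} to~\ref{lasting} hold, and the probability of novelty under those priors ranges over
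$$\left[\frac{\alpha k+\theta_0}{T+\theta_0},\ \frac{\alpha k+\theta_1}{T+\theta_1}\right].$$

Together the two theorems leave only two possibilities under Properties~\ref{sym} to~\ref{sharp}. If Property~\ref{lasting} holds, the decision maker is always ``reverse'' Bayesian. If it fails, then there is a $k$ such that, once she has seen $k$ objects and a repetition, all revealed priors have the same conditional probabilities. From then on she is an ordinary Bayesian.

The qualifications in Property~\ref{lasting} are needed. Let $P_0$ be the prior of the virologist in the introduction. Let $P_1$ be the point mass on the partition with one cell, and $P_\infty$ the point mass on the partition into singletons. Consider maxmin preferences over $P_0$, $\frac12(P_0+P_1)$, and $\frac12(P_0+P_\infty)$. Properties~\ref{sym} to~\ref{sharp} hold. Novelty is ambiguous after every history with one cell and after every history without a repetition. Yet ``reverse'' Bayesianism fails after $\{\{1,2\},\{3\}\}$.

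The proof also yields a purely statistical result.

\begin{corollary}\label{sufficiency}
Let $P^*$ and $P$ be exchangeable, and let $P^*$ have full support. Suppose that the number of cells is a sufficient statistic for $\{P^*,P\}$ at every sample size. Then either $P^*$ and $P$ are Gibbs partitions of the same type, or there is a $k$ such that $P(\pi)/P^*(\pi)$ is constant over all histories that have at least $k$ cells and a repetition.
\end{corollary}

\section{Partition Exchangeability under Ambiguity\label{PE}}

We now drop Properties~\ref{nonnull} to~\ref{lasting} and allow any bet to be ambiguous. An \emph{urn}, or paintbox, is a sequence $p=(p(1),p(2),\dots)$ of nonnegative numbers with sum at most one. A draw from $p$ yields object $j$ with probability $p(j)$. With the remaining probability, it yields an object that occurs at no other time. Different urns may share objects. Kingman's theorem states that every exchangeable $P$ arises by choosing an urn at random and then drawing from it independently.

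If $f$ depends on $[n]$, let $f(p_1,\dots,p_n)$ be its expectation when the draws are independent and draw $t$ comes from urn $p_t$. For a nonempty set $L$ of urns, define
$$V_L(f):=\inf_{p_1,\dots,p_n\in L}f(p_1,\dots,p_n).$$
We call $V_L$ an \emph{ambiguous paintbox}. It is the utility of someone who knows the available urns but has no idea which of them is used at which time. Let $\mathcal{V}$ be the set of all functions $V_L$, with the topology of pointwise convergence. Sets of urns that lead to the same behavior, for instance because they differ only in the names of the objects, are the same point of $\mathcal{V}$.

\begin{proposition}\label{compact}
The space $\mathcal{V}$ is compact and metrizable.
\end{proposition}

Each act $f$ defines a continuous function $\hat f$ on $\mathcal{V}$ by $\hat f(V):=V(f)$. Let $\mathcal{C}:=\{\hat f:f\in\mathcal{F}\}$. Every $V\in\mathcal{V}$ is concave, positively homogeneous, and invariant under permutations of time. If $f$ and $g$ depend on disjoint sets of times, then
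\begin{equation}\label{product}
V(f+g)=V(f)+V(g),\qquad\mbox{and}\qquad V(fg)=V(f)V(g)\ \mbox{ if } f,g\geq0.
\end{equation}
Any two acts can be moved to disjoint times. Hence $\mathcal{C}$ is a convex cone that contains the constants and the products of its nonnegative elements.

\begin{property}[Uncertainty Aversion]\label{UA}
If $f\succeq g$ and $\lambda\in(0,1)$, then $\lambda f+(1-\lambda)g\succeq g$.
\end{property}

The key property concerns repeated trials. A \emph{trial} is an act $e$ that depends on $[n]$ and takes values in $[0,1]$. We read its value as a probability of success. Arrange distinct times $t_{ij}$ in a table with $n$ rows and $r$ columns. Run the trial once on each column, using independent coins, so that column $j$ succeeds with probability $e_j:=e\langle t_{1j},\dots,t_{nj}\rangle$. Let the payoff be a nondecreasing function $H:\{0,1\}^r\to\mathbb{R}$ of the successes. This defines the \emph{portfolio}
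$$w:=\sum_{s\in\{0,1\}^r}H(s)\prod_{j=1}^r e_j^{s_j}(1-e_j)^{1-s_j}.$$
Its \emph{reshuffle} $\bar w$ is the average of $\sigma w$ over all permutations $\sigma$ of the entries of the table that keep each entry in its row.

\begin{property}[Reshuffling]\label{shuffle}
For every portfolio $w$, $w\sim\bar w$.
\end{property}

An uncertainty averse decision maker may value randomization as a hedge. Property~\ref{shuffle} says that one particular randomization does not hedge. All copies of a trial are hurt by the same circumstances, so nothing is gained by mixing up times that play the same role. She may still strictly prefer to randomize across rows. Property~\ref{shuffle} implies Symmetry, and under expected utility the two are equivalent.

\begin{theorem}\label{kingman}
Let $\succeq$ satisfy Assumption~\ref{basic}. Then $\succeq$ satisfies Properties~\ref{UA} and~\ref{shuffle} if and only if there is a monotone and quasiconcave function $I:\mathcal{C}\to\mathbb{R}$ such that
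$$U(f)=I(\hat f)\qquad\mbox{for all } f\in\mathcal{F}.$$
In this case, with $G(x,\mu):=\sup\{U(g):\int\hat g\,d\mu\leq x\}$,
\begin{equation}\label{dual}
U(f)=\min_{\mu\in\Delta(\mathcal{V})}G\left(\int_{\mathcal{V}}V(f)\,d\mu(V),\ \mu\right).
\end{equation}
\end{theorem}

Thus she evaluates an act as if the state were a set of urns and the payoff in that state were the worst case over the set. Equation~(\ref{dual}) has the form of the uncertainty averse preferences of Cerreia-Vioglio et al.\ (2011), on the state space $\mathcal{V}$. No set of urns and no worst case appears in the axioms.

The next two properties are due to Gilboa and Schmeidler (1989) and Epstein and Seo (2010), respectively.

\begin{property}[Certainty Independence]\label{CI}
For all acts $f,g$, constants $x$, and $\lambda\in(0,1)$, $f\succeq g$ if and only if $\lambda f+(1-\lambda)x\succeq\lambda g+(1-\lambda)x$.
\end{property}

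\begin{property}[Orthogonal Independence]\label{OI}
The equivalence in Property~\ref{CI} holds with $x$ replaced by any act that depends on a set of times disjoint from those on which $f$ and $g$ depend.
\end{property}

\begin{theorem}\label{unique}
Let $\succeq$ satisfy Assumption~\ref{basic}.
\begin{itemize}
\item[(i)] Properties~\ref{UA}, \ref{shuffle}, and~\ref{CI} hold if and only if there is a nonempty closed convex set $M\subseteq\Delta(\mathcal{V})$ such that $U(f)=\min_{\mu\in M}\int V(f)\,d\mu(V)$ for all $f$.
\item[(ii)] Properties~\ref{UA}, \ref{shuffle}, and~\ref{OI} hold if and only if there is $\mu\in\Delta(\mathcal{V})$ such that $U(f)=\int V(f)\,d\mu(V)$ for all $f$. The measure $\mu$ is unique.
\end{itemize}
\end{theorem}

Part (ii) is the direct analogue of Kingman's theorem, to which it reduces under expected utility. The next corollary shows that ambiguity about which urn is used cannot be confined to novelty.

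\begin{corollary}\label{spill}
In Theorem~\ref{unique}(ii), suppose that $U$ is linear, or that Properties~\ref{nonnull} and~\ref{sharp} hold. Then $\mu$-almost every $V$ equals $V_{\{p\}}$ for a single urn $p$.
\end{corollary}

Reshuffling cannot be replaced by Symmetry and the product rule. Let $U(f)$ be the minimum of $f$ over all partitions whose cells have at most two elements. This is a symmetric maxmin utility that satisfies both identities in~(\ref{product}), and hence Property~\ref{OI}. Consider the act that loses $1$ if the first two draws coincide. It has utility $-1$. Its reshuffle in a table with $r$ columns has utility $-1/r$, because at most $r$ of the $r^2$ pairs can match. So $U$ has no representation by ambiguous paintboxes.

\section{Discussion\label{discussion}}

Theorems~\ref{local} and~\ref{gibbs} tell a critic of ``reverse'' Bayesianism what she has to give up. Suppose that she takes every history seriously and thinks that a discovery should shift her odds between known objects. Then she must deny that the order of sampling is irrelevant, or admit that some of those odds are not sharp, or claim that she will eventually be able to price novelty exactly. The theorems are also testable. A violation of equation~(\ref{odds}) can be found with a few bets, and it rejects the conjunction of Properties~\ref{sym} to~\ref{lasting}.

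Two limitations remain. First, we measure payoffs in utils, whereas Schipper (2025) derives utility from preferences over Savage acts. Second, our primitive is the ex ante preference, and odds after a history are elicited by called-off bets. They are also the odds under any updating rule that conditions some subset of the revealed priors. For the more general preferences of Section~\ref{PE} the choice of updating rule matters, and we do not characterize ``reverse'' Bayesianism for them.

\appendix

\section{Proofs\label{proofs}}

We use the following fact twice. A nonzero linear functional on $\mathcal{F}$ that is nonnegative on nonnegative acts defines, after normalization, consistent probabilities on the sets $\Pi^T$. By Kolmogorov's extension theorem, it is then integration against some $P\in\Delta(\Omega)$. For $P\in\Delta(\Omega)$, define $P^\sigma$ by $\int f\,dP^\sigma=\int\sigma f\,dP$.

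\subsection*{Proof of Proposition~\ref{priors}}

The neutral acts form a linear space $N$. The set $K:=\{b+u:b\in N,\ u\in\mathcal{F},\ \min u>0\}$ is an open convex cone. It does not contain $0$, because $b+u\sim u\succ0$. Let $h\notin K$. By the Hahn--Banach theorem there is a continuous linear functional $\ell$ with $\ell(h)<\ell(y)$ for all $y\in K$. As $K$ is a cone, $\ell\geq0$ on $K$ and $\ell(h)\leq0$. It follows that $\ell$ is positive and vanishes on $N$. So there is $P\in\mathcal{P}$ with $\int h\,dP\leq0$. Taking $h=0$ shows that $\mathcal{P}$ is nonempty.

If $\int f\,dP\geq\int g\,dP$ for all $P\in\mathcal{P}$, it follows that $f-g+\varepsilon\in K$ for every $\varepsilon>0$. Thus $f+\varepsilon=g+u+b\sim g+u\succeq g$, and $f\succeq g$ by continuity. The last claim follows by comparing $f+\lambda b$ with $f$. \hfill$\Box$

\subsection*{Proof of Theorem~\ref{local}}

Say that $\pi\in\Pi^T$ has \emph{type} $(k,d)$ if it has $k$ cells and $d=T-k$. Then $\pi+\bullet$ has type $(k+1,d)$ and $\pi+j$ has type $(k,d+1)$. A history has a repetition exactly when $d\geq1$.

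\begin{lemma}\label{ratio}
Under Assumption~\ref{basic} and Properties~\ref{sym} to~\ref{sharp}, every $P\in\mathcal{P}$ is exchangeable, and some $P^*\in\mathcal{P}$ has full support. For every $P\in\mathcal{P}$, the ratio $P(\pi)/P^*(\pi)$ depends only on the type of $\pi$.
\end{lemma}

\noindent\emph{Proof.} By Property~\ref{nonnull} and Proposition~\ref{priors}, each history has positive probability under some revealed prior. A countable mixture of such priors gives $P^*\in\mathcal{P}$ with full support. By Symmetry, permutations of neutral acts are neutral, so $P^\sigma\in\mathcal{P}$ whenever $P\in\mathcal{P}$.

Call $\pi,\pi'\in\Pi^T$ \emph{adjacent} if $\pi'$ arises from $\pi$ by moving one time $t$ out of a cell with at least two elements and into another existing cell. After exchanging $t$ and $T$, they take the form $\kappa+i$ and $\kappa+j$ for some $\kappa\in\Pi^{T-1}$. So $1_\pi-\rho1_{\pi'}$ is neutral for some $\rho>0$. Hence $P/P^*$ takes the same value at $\pi$ and $\pi'$.

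Any two histories of the same type are joined by a chain of adjacent ones.\footnote{Albuquerque, Mac\^edo, and Ospina (2026) use such moves to derive the Gibbs form from the odds in equation~(\ref{odds}).} This is trivial if $k=1$ or $d=0$. Otherwise, successive moves lead from any history to one with a large cell and $k-1$ singletons. A singleton $\{t\}$ can then be exchanged with an element $s$ of the large cell: first move $s$ to $\{t\}$, then move $t$ to the large cell. This proves the claim about the ratio.

Now apply that claim to $(P^*)^\sigma$, where $\sigma$ permutes $[T]$. The measures $(P^*)^\sigma$ and $P^*$ are proportional on the histories in $\Pi^T$ of a given type, and they give this set the same mass. So they agree on it. Thus $P^*$ is exchangeable, and so is every $P\in\mathcal{P}$. \hfill$\Box$

\medskip

For the next lemma, let $P^*$ be any exchangeable measure with full support. Let $P$ be exchangeable with $P(\pi)=v(k,d)P^*(\pi)$ for all $\pi$ of type $(k,d)$. Write $\gamma(\pi):=P^*(\pi+\bullet)/P^*(\pi)\in(0,1)$. Summing $P$ over the successors of a history $\pi$ of type $(k,d)$ gives
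\begin{equation}\label{martingale}
v(k,d)=\gamma(\pi)\,v(k+1,d)+(1-\gamma(\pi))\,v(k,d+1).
\end{equation}
Call $k$ \emph{active} for $P$ if $v(k,\cdot)$ is not constant on $d\geq1$.

\begin{lemma}\label{analytic}
(a) If $v(k,\cdot)$ is constant on $d\geq1$, then $v(k+1,\cdot)$ equals the same constant on $d\geq1$. Hence if $k$ is active, so is every smaller number.

(b) If $k$ is active, then for every $d$ the probability $\gamma(\pi)$ is the same for all $\pi$ of type $(k,d)$.
\end{lemma}

\noindent\emph{Proof.} Part (a) is immediate from~(\ref{martingale}). For part (b), note first that if $v(k,d+1)\neq v(k,d)$, then~(\ref{martingale}) can be solved for $\gamma(\pi)$. So
\begin{equation}\label{either}
\mbox{for each } d, \mbox{ either } v(k,d+1)=v(k,d) \mbox{ or } \gamma \mbox{ is constant on type } (k,d).
\end{equation}
We show that the second alternative holds for all $d$. There is only one history of type $(k,0)$, so let $\pi$ have type $(k,d)$ with $d\geq1$.

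By Kingman's theorem, $P^*$ arises from independent draws from a random urn. Let $R$ be the total probability, in that urn, of the objects drawn at the first $k+d$ times. On the event that $\pi$ occurs we have $0<R\leq1$ almost surely, since some object was drawn twice. Therefore
$$A_\pi(z):=\mathbb{E}\left[1_\pi R^z\right]$$
is bounded and analytic on $\mathrm{Re}\,z>0$ and continuous on $\mathrm{Re}\,z\geq0$. For an integer $h\geq0$, $A_\pi(h)$ is the probability that $\pi$ occurs and none of the next $h$ draws is novel. Define $B_\pi$ in the same way from $P$. The event just described is a union of histories of type $(k,d+h)$, so
\begin{equation}\label{AB}
B_\pi(h)=v(k,d+h)A_\pi(h),\qquad A_\pi(h)>0,\qquad h=0,1,2,\dots
\end{equation}

We use the following uniqueness theorem: a bounded analytic function on $\mathrm{Re}\,z>0$ that vanishes at all sufficiently large integers is identically zero. Indeed, the map $z\mapsto(z-1)/(z+1)$ sends the integers to points of the unit disc that violate the Blaschke condition (Rudin, 1987, Theorem 15.23).

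Let $\pi'$ be another history of type $(k,d)$ and put
\begin{align*}
Y(z)&:=B_\pi(z+1)A_\pi(z)-B_\pi(z)A_\pi(z+1),\\
Z(z)&:=A_\pi(z+1)A_{\pi'}(z)-A_\pi(z)A_{\pi'}(z+1).
\end{align*}
Fix an integer $h\geq0$ and apply~(\ref{either}) at $d+h$. In the first case, $Y(h)=0$ by~(\ref{AB}). In the second case, $A_\pi(h+1)/A_\pi(h)$ and $A_{\pi'}(h+1)/A_{\pi'}(h)$ both equal one minus the constant value of $\gamma$, so $Z(h)=0$. Hence $YZ$ vanishes at all positive integers and thus identically. As the half-plane is connected, $Y\equiv0$ or $Z\equiv0$.

Suppose that $Y\equiv0$. By~(\ref{AB}), $v(k,d')$ equals a constant $x$ for all large $d'$. Take $\kappa$ of type $(k,1)$. Then $B_\kappa-xA_\kappa$ vanishes at all large integers and thus identically. By~(\ref{AB}) applied to $\kappa$, $v(k,d')=x$ for all $d'\geq1$. This contradicts that $k$ is active. So $Z\equiv0$, and $Z(0)=0$ says that $\gamma(\pi)=\gamma(\pi')$. \hfill$\Box$

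\medskip

We now prove the theorem. Take $P^*$ from Lemma~\ref{ratio}, and let novelty be ambiguous after $\pi_0$ of type $(k,d)$ with $d\geq1$. Then $1_{\pi_0+\bullet}-\gamma(\pi_0)1_{\pi_0}$ is not neutral. By Proposition~\ref{priors}, it has nonzero expectation under some $P\in\mathcal{P}$. For this $P$ we have $v(k+1,d)\neq v(k,d)$, and so $v(k,d+1)\neq v(k,d)$ by~(\ref{martingale}). Thus $k$ is active. By Lemma~\ref{analytic}, $\gamma$ depends only on the type on all histories with at most $k$ cells.

Let $\pi$ have at most $k$ cells and let $i,j\leq|\pi|$. The histories $\pi+\bullet+i$ and $\pi+i+\bullet$ have the same cell sizes, and $\pi+i$ and $\pi+j$ have the same type. Therefore
$$\rho_{\pi+\bullet}(i,j)=\frac{P^*(\pi+\bullet+i)}{P^*(\pi+\bullet+j)}=\frac{\gamma(\pi+i)\,P^*(\pi+i)}{\gamma(\pi+j)\,P^*(\pi+j)}=\rho_\pi(i,j).$$
\hfill$\Box$

\subsection*{Proof of Theorem~\ref{gibbs} and Corollary~\ref{sufficiency}}

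The next lemma is essentially Proposition 1(ii) of De Blasi et al.\ (2015). We give a direct proof, which also covers $\alpha=-\infty$.

\begin{lemma}\label{product-form}
Let $P^*$ be exchangeable with full support, and suppose that $\gamma(\pi)$ depends only on the type of $\pi$. Then $P^*\in\mathcal{G}_\alpha$ for some $\alpha\in[-\infty,1)$.
\end{lemma}

\noindent\emph{Proof.} Write $\varphi(\bm n)$ for the probability of a history with cell sizes $\bm n=(n_1,\dots,n_k)$. Let $\bm n^{i}$ be $\bm n$ with its $i$th entry raised by one. By \emph{padding} we mean appending entries equal to $1$. Define $c$ by $\varphi(3,1)=(1+c)\varphi(2,2)$, and put
$$q(\bm n):=\prod_{i=1}^k\prod_{u=1}^{n_i-1}\bigl(1+c(u-1)\bigr).$$
For $\bm n$ of type $(k,d)$,
\begin{equation}\label{q}
q(\bm n,1)=q(\bm n,2)=q(\bm n),\qquad\sum_{i=1}^kq(\bm n^i)=(k+cd)\,q(\bm n).
\end{equation}
For $k\geq d$, let $\bm m_{k,d}$ consist of $d$ twos and $k-d$ ones, so that $q(\bm m_{k,d})=1$. For $\bm n$ of type $(k,d)$ with $k\geq d$, set $\psi(\bm n):=\varphi(\bm n)/\varphi(\bm m_{k,d})$. By hypothesis, padding does not change the ratio of the probabilities of two vectors of the same type. In particular $\psi(\bm n,1)=\psi(\bm n)$.

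We show by induction on $d$ that $\psi=q$. For $d\leq1$, the only vector up to order is $\bm m_{k,d}$. For $d=2$, the only other one is $(3,1,\dots,1)$, where $\psi=1+c=q$. Suppose that the claim holds for some $d\geq2$, and let $D:=\psi-q$ on the types $(k,d+1)$ with $k\geq d+1$. Padding does not change $D$.

Let $\bm n$ have type $(k,d)$ with $k\geq d+1$. We have $\sum_i\varphi(\bm n^i)=(1-\gamma)\varphi(\bm n)$, where $\gamma$ depends only on $k$ and $d$. By the induction hypothesis and~(\ref{q}), there are numbers $\delta_k$, not depending on $\bm n$, such that
\begin{equation}\label{D}
\sum_{i=1}^kD(\bm n^i)=\delta_k\,q(\bm n).
\end{equation}
Subtracting~(\ref{D}) from the same equation for $(\bm n,1)$ gives $D(\bm n,2)=(\delta_{k+1}-\delta_k)\,q(\bm n)$. For $\bm n=\bm m_{k,d}$ the left side is zero, so $\delta_{k+1}=\delta_k$. After padding, it follows that $D$ vanishes on every vector that has an entry $2$. Next take $\bm n=\bm m_{k,d}$ in~(\ref{D}). Since $d\geq2$, each $\bm n^i$ has an entry $2$. So $\delta_k=0$.

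Suppose that $D$ is not identically zero. Among the vectors where it is nonzero, choose one whose smallest entry above $1$, say $s$, is minimal. Then $s\geq3$. Write this vector as $\bm n^i$ with $n_i=s-1$. For $j\neq i$, the vector $\bm n^j$ has the entry $s-1\geq2$, so $D(\bm n^j)=0$ by minimality. Now~(\ref{D}) gives $D(\bm n^i)=0$, a contradiction. This completes the induction.

Since $q=\psi>0$, we must have $c\geq0$. With $\alpha:=1-1/c$, we get $q(\bm n)=\prod_iW_\alpha(n_i)$. By padding, $\varphi/q$ is constant on every type, including those with $k<d$. \hfill$\Box$

\medskip

Assume Properties~\ref{sym} to~\ref{lasting}, and take $P^*$ from Lemma~\ref{ratio}. By the proof of Theorem~\ref{local}, $\gamma$ depends only on the type on all histories. By Lemma~\ref{product-form}, $P^*\in\mathcal{G}_\alpha$ for some $\alpha$. By Lemma~\ref{ratio}, $\mathcal{P}\subseteq\mathcal{G}_\alpha$. Proposition~\ref{priors} now gives~(\ref{dominance}).

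Conversely, assume~(\ref{dominance}). Every $P\in\mathcal{G}_\alpha$ is exchangeable, so $\sigma f\sim f$. The act $1_{\pi+i}-\frac{n_i-\alpha}{n_j-\alpha}1_{\pi+j}$ has expectation zero under every $P\in\mathcal{G}_\alpha$, so it is neutral. This proves Properties~\ref{sym} and~\ref{sharp} and equation~(\ref{odds}). The odds are unique, and solving $\rho=(2-\alpha)/(1-\alpha)$ gives the formula for $\alpha$.

In Corollary~\ref{sufficiency}, sufficiency means that $P/P^*$ depends only on the type. If every $k$ is active, Lemmas~\ref{analytic}(b) and~\ref{product-form} give the first alternative. Otherwise Lemma~\ref{analytic}(a) gives the second. \hfill$\Box$

\subsection*{Proof of Proposition~\ref{compact}}

We first show that $f(p_1,\dots,p_n)$ is continuous when urns carry the supremum norm. For $\pi\in\Pi^n$, the probability that the draws agree within each cell of $\pi$ is
$$\prod_{S\in\pi,\ |S|\geq2}\ \sum_j\prod_{t\in S}p_t(j).$$
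Replacing one urn $p_t$ by $p_t'$ changes the relevant sum by at most $\|p_t-p_t'\|_\infty$, because another factor in it has sum at most one. The indicators of these events span all acts that depend on $[n]$, by M\"obius inversion on $\Pi^n$. This proves continuity.

Each $V\in\mathcal{V}$ is $1$-Lipschitz, and $\mathcal{F}$ has a countable dense subset $\{f_1,f_2,\dots\}$. So $\mathcal{V}$ is metrizable, and it suffices to prove sequential compactness. Let $L_1,L_2,\dots$ be nonempty sets of urns. Passing to a subsequence, we may assume that $V_{L_s}$ converges pointwise to a function $V$ on $\mathcal{F}$.

For each $s$ and $i$, choose a tuple of urns in $L_s$ that attains $V_{L_s}(f_i)$ within $1/s$. The length of the tuple depends only on $i$. Concatenate these tuples over $i$ into a sequence $p^s_1,p^s_2,\dots$. For each $s$, rename the objects so that $\sum_a2^{-a}p^s_a(j)$ is nonincreasing in $j$, discarding objects of weight zero if necessary. This changes no expectation, and it ensures that $p^s_a(j)\leq2^a/j$. Along a further subsequence, each $p^s_a$ converges pointwise to an urn $p_a$. The bound makes this convergence uniform in $j$.

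Let $L:=\{p_1,p_2,\dots\}$. For every act $f$ and all indices $a_1,\dots,a_n$,
$$f(p_{a_1},\dots,p_{a_n})=\lim_sf(p^s_{a_1},\dots,p^s_{a_n})\geq V(f).$$
So $V_L\geq V$. The tuples chosen for $f_i$ show that $V_L(f_i)\leq V(f_i)$. By density, $V=V_L$. \hfill$\Box$

\subsection*{Proof of Theorem~\ref{kingman}}

\emph{Necessity of the properties.} Let $w$ be a portfolio, and let $\tilde H$ be the multilinear extension of $H$ to $[0,1]^r$. It is continuous and nondecreasing. Given the urns, the columns succeed independently, so $V_L(w)=\tilde H(x,\dots,x)$ with $x=V_L(e)$. Concavity and permutation invariance give $V_L(\bar w)\geq V_L(w)$. If the same urn $p_i$ is used throughout row $i$, then $\bar w$ has expectation $\tilde H(y,\dots,y)$ with $y=e(p_1,\dots,p_n)$. Taking the infimum over $p_1,\dots,p_n\in L$ gives the reverse inequality. So $w$ and $\bar w$ define the same element of $\mathcal{C}$, which proves Property~\ref{shuffle}. Property~\ref{UA} follows from the concavity of each $V$ and the monotonicity and quasiconcavity of $I$.

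\medskip

\emph{Sufficiency.} We need Kingman's theorem for several populations. It is standard (see Franzolini et al., 2025, for such models), and we recall the argument of Aldous (1985).

\begin{lemma}\label{several}
Split $\mathbb{N}$ into infinite sets $N_1,\dots,N_n$. Let $P$ be invariant under the finite permutations that preserve each $N_i$. Then there are random urns $p_1,\dots,p_n$ such that $P$ is the law of the partition obtained by drawing, conditionally independently, from $p_i$ at all times in $N_i$.
\end{lemma}

\noindent\emph{Proof.} Give the cells of the partition independent uniform labels in $[0,1]$, and let $X_t$ be the label of the cell that contains $t$. The law of $(X_t)$ is invariant under the same permutations. By de Finetti's theorem for partially exchangeable sequences, there are random probability measures $\nu_1,\dots,\nu_n$ given which the $X_t$ are independent, with law $\nu_i$ for $t\in N_i$. Enumerate the atoms of $\sum_i\nu_i$ measurably as $x_1,x_2,\dots$. Put $p_i(j):=\nu_i(\{x_j\})$, and $p_i(j):=0$ if there are fewer than $j$ atoms. Almost surely, the partition is given by the ties among the $X_t$. \hfill$\Box$

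\begin{lemma}\label{support}
Under Assumption~\ref{basic} and Properties~\ref{UA} and~\ref{shuffle}, Symmetry holds. Moreover, for every act $f$ there is $\mu\in\Delta(\mathcal{V})$ such that
\begin{equation}\label{key}
U(g)>U(f)\quad\mbox{ implies }\quad\int\hat g\,d\mu>\int\hat f\,d\mu.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} \emph{Step 1: Symmetry.} Let $f$ depend on $[n]$, and write $f=a+(b-a)e$ with constants $a<b$ and a trial $e$. Take any table with $n$ rows and $r$ columns, and let $H(s)=a+(b-a)s_j$. The portfolio is the copy of $f$ on column $j$. Its reshuffle is the average of $f\langle t_{1j_1},\dots,t_{nj_n}\rangle$ over all $(j_1,\dots,j_n)\in[r]^n$, which we call the \emph{transversal average} of $f$. It does not depend on $j$. So copies of $f$ on disjoint tuples of times are indifferent. Any two tuples are disjoint from a third, and Symmetry follows.

\emph{Step 2: A supporting prior.} The set $\mathcal{B}:=\{g:U(g)>U(f)\}$ is nonempty, open, convex, and invariant under permutations. It contains every act that dominates one of its elements. The function
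$$\beta(P):=\inf_{g\in\mathcal{B}}\int g\,dP\in[-\infty,\infty)$$
is concave and upper semicontinuous, and $\beta(P^\sigma)=\beta(P)$.

Let $N_i:=\{i,i+n,i+2n,\dots\}$ for $i\leq n$. Consider the table whose row $i$ consists of the first $r$ elements of $N_i$, and let $f_r$ be the transversal average of $f$ in it. By Step 1, $f_r\sim f$, so $f_r\notin\mathcal{B}$. A functional that separates $f_r$ from $\mathcal{B}$ must be positive. So there is $P_r\in\Delta(\Omega)$ with $\int f_r\,dP_r\leq\beta(P_r)$. Let $Q_r$ be the average of $P_r^\sigma$ over the permutations of the table that preserve rows. Then
$$\int f\,dQ_r=\int f_r\,dP_r\leq\beta(P_r)\leq\beta(Q_r).$$
Let $P$ be a subsequential limit of $Q_r$. Then $\int f\,dP\leq\beta(P)$, and Lemma~\ref{several} applies to $P$. Let $p_1,\dots,p_n$ be the resulting random urns, and let $\mu$ be the law of $V_{\{p_1,\dots,p_n\}}$. We obtain
\begin{equation}\label{lower}
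\int\hat f\,d\mu\leq\mathbb{E}\,f(p_1,\dots,p_n)=\int f\,dP\leq\beta(P).
\end{equation}

\emph{Step 3: $\beta(P)\leq\int\hat g\,d\mu$ for every $g\in\mathcal{B}$.} Let $g$ depend on $[k]$. With new notation, write $g=a+(b-a)e$ with $a<b$ and a trial $e$. Choose $\varepsilon>0$ with $g-\varepsilon\in\mathcal{B}$, and let $m\geq2$. Build a table with $k$ rows and $r=mn^k$ columns. Divide the columns into groups $J_\tau$ of size $m$, one for each $\tau\in[n]^k$. For a column in $J_\tau$, take the entry in row $i$ from $N_{\tau_i}$, using distinct times throughout. Let $w$ be the portfolio with trial $e$ and payoff
$$H(s):=a+(b-a)\min_\tau X_\tau,\qquad X_\tau:=\frac1m\sum_{j\in J_\tau}s_j.$$
Under $P$ and given the urns, $X_\tau$ has mean $e(p_{\tau_1},\dots,p_{\tau_k})$. The mean of a minimum is at most the minimum of the means, so
\begin{equation}\label{upper}
\int w\,dP\leq\mathbb{E}\min_\tau g(p_{\tau_1},\dots,p_{\tau_k})=\int\hat g\,d\mu.
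\end{equation}

It remains to show that $w\in\mathcal{B}$ for large $m$. Let $e^*$ and $g^*=a+(b-a)e^*$ be the transversal averages of $e$ and $g$ in this table. Fix $\omega\in\Omega$. Then $\bar w(\omega)$ is the mean of $H(s)$ when the rows are shuffled independently and uniformly and the coins are tossed. Each $s_j$ has mean $e^*(\omega)$. Two distinct columns of the shuffled table have the law of two independent uniform transversals, conditioned on sharing no entry. The excluded event has probability at most $k/r$, so the covariance of $s_j$ and $s_{j'}$ is at most $k/r$ for $j\neq j'$. Thus $X_\tau$ has variance at most $1/m+k/r\leq(k+1)/m$. Since $\min_\tau X_\tau\geq e^*(\omega)-\sum_\tau|X_\tau-e^*(\omega)|$, we get
$$\bar w\geq g^*-(b-a)\,n^k\sqrt{(k+1)/m}.$$
For large $m$, therefore, $\bar w\geq g^*-\varepsilon$. The act $g^*-\varepsilon$ is an average of permuted copies of $g-\varepsilon$, so it lies in $\mathcal{B}$. Hence $\bar w\in\mathcal{B}$, and $w\in\mathcal{B}$ by Property~\ref{shuffle}. Now~(\ref{upper}) gives $\beta(P)\leq\int\hat g\,d\mu$.

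Finally, apply Step 3 to $g-\varepsilon\in\mathcal{B}$ and combine it with~(\ref{lower}). This proves~(\ref{key}). \hfill$\Box$

\medskip

By~(\ref{key}), $\hat g\leq\hat f$ implies $U(g)\leq U(f)$. So $I(\hat f):=U(f)$ is well defined and monotone on $\mathcal{C}$. Given two elements of $\mathcal{C}$, represent them by acts $f$ and $g$ on disjoint times. By~(\ref{product}) and Property~\ref{UA},
$$I(\lambda\hat f+(1-\lambda)\hat g)=U(\lambda f+(1-\lambda)g)\geq\min\{I(\hat f),I(\hat g)\}.$$
Thus $I$ is quasiconcave. By the definition of $G$, $U(f)\leq G(\int\hat f\,d\mu,\mu)$ for every $\mu$. By~(\ref{key}), equality holds for the measure of Lemma~\ref{support}. This proves~(\ref{dual}). \hfill$\Box$

\subsection*{Proof of Theorem~\ref{unique} and Corollary~\ref{spill}}

In both parts, the representation implies the properties by Theorem~\ref{kingman} and~(\ref{product}). We prove the converses.

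(i) Property~\ref{CI} gives $U(\lambda g+x)=\lambda U(g)+x$ for $\lambda>0$ and constants $x$. Let $M$ be the closed convex set of all $\mu$ with $\int\hat g\,d\mu\geq U(g)$ for every $g$. Fix $f$ and take $\mu$ from Lemma~\ref{support}. For any $g$ and $\lambda,\varepsilon>0$, the act $\lambda(g-U(g))+U(f)+\varepsilon$ is strictly preferred to $f$. So
$$\lambda\left(\int\hat g\,d\mu-U(g)\right)+U(f)+\varepsilon>\int\hat f\,d\mu.$$
Letting $\lambda\to\infty$ shows that $\mu\in M$. Letting $\lambda,\varepsilon\to0$ shows that $\int\hat f\,d\mu\leq U(f)$. This proves (i).

(ii) Let $f$ and $g$ depend on disjoint times. By Property~\ref{OI}, we can replace first $f$ and then $g$ by its certainty equivalent. So $U(\lambda f+(1-\lambda)g)=\lambda U(f)+(1-\lambda)U(g)$. By~(\ref{product}), $I$ is affine on $\mathcal{C}$. It is monotone and fixes constants, so it extends to a positive linear functional on $\mathcal{C}-\mathcal{C}$ with $I(1)=1$.

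Each element of $\mathcal{C}-\mathcal{C}$ is a difference of nonnegative elements of $\mathcal{C}$. By~(\ref{product}), $\mathcal{C}-\mathcal{C}$ is therefore an algebra. It contains the constants and separates the points of $\mathcal{V}$. By Proposition~\ref{compact} and the Stone--Weierstrass theorem, it is dense in the continuous functions on $\mathcal{V}$. The Riesz representation theorem gives a unique $\mu$.

For Corollary~\ref{spill}, we first show that $U(f)+U(-f)=0$ for all $f$. This is clear if $U$ is linear. Under Properties~\ref{nonnull} and~\ref{sharp}, choose $\sigma$ such that $f$ and $\sigma f$ depend on disjoint times. By Lemma~\ref{ratio} and Proposition~\ref{priors}, $f-\sigma f$ is neutral, so $0=U(f-\sigma f)=U(f)+U(-f)$.

Now $V(f)+V(-f)\leq0$ for every $V\in\mathcal{V}$, and the integral of the left side is zero. Using a countable dense set of acts, we conclude that $\mu$-almost every $V=V_L$ satisfies $V(f)=-V(-f)$ for all $f$. For any $p\in L$, we then have $V(f)\leq V_{\{p\}}(f)\leq-V(-f)=V(f)$. \hfill$\Box$

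\section*{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Albuquerque, R.R., A.M.S. Mac\^edo, and R. Ospina (2026). Allelic partitions of $\Lambda$-coalescents given the number of alleles: Sufficiency and Gibbs rigidity, arXiv:2611.30994.
\item Aldous, D.J. (1985). Exchangeability and related topics, Lecture Notes in Mathematics 1117, Springer, 1--198.
\item Al-Najjar, N.I. and L. De Castro (2014). Parametric representation of preferences, \emph{Journal of Economic Theory} 150, 642--667.
\item Bacallado, S., M. Battiston, S. Favaro, and L. Trippa (2017). Sufficientness postulates for Gibbs-type priors and hierarchical generalizations, \emph{Statistical Science} 32, 487--500.
\item Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and L. Montrucchio (2011). Uncertainty averse preferences, \emph{Journal of Economic Theory} 146, 1275--1330.
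\item Cerreia-Vioglio, S., F. Maccheroni, M. Marinacci, and L. Montrucchio (2013). Ambiguity and robust statistics, \emph{Journal of Economic Theory} 148, 974--1049.
\item Cozman, F.G. (2012). Sets of probability distributions, independence, and convexity, \emph{Synthese} 186, 577--600.
\item De Blasi, P., S. Favaro, A. Lijoi, R.H. Mena, I. Pr\"unster, and M. Ruggiero (2015). Are Gibbs-type priors the most natural generalization of the Dirichlet process?, \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence} 37, 212--229.
\item Dominiak, A. and G. Tserenjigmid (2022). Ambiguity under growing awareness, \emph{Journal of Economic Theory} 199, 105256.
\item Epstein, L.G. and K. Seo (2010). Symmetry of evidence without evidence of symmetry, \emph{Theoretical Economics} 5, 313--368.
\item Epstein, L.G. and K. Seo (2015). Exchangeable capacities, parameters and incomplete theories, \emph{Journal of Economic Theory} 157, 879--917.
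\item Ewens, W.J. (1972). The sampling theory of selectively neutral alleles, \emph{Theoretical Population Biology} 3, 87--112.
\item Franzolini, B., A. Lijoi, I. Pr\"unster, and G. Rebaudo (2025). Multivariate species sampling models, arXiv:2503.24004.
\item Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude, \emph{Journal of Economic Theory} 118, 133--173.
\item Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior, \emph{Journal of Mathematical Economics} 18, 141--153.
\item Gnedin, A. and J. Pitman (2006). Exchangeable Gibbs partitions and Stirling triangles, \emph{Journal of Mathematical Sciences} 138, 5674--5685.
\item Grant, S., I. Meneghel, and R. Tourky (2022). Learning under unawareness, \emph{Economic Theory} 74, 447--475.
\item Karni, E. and M.-L. Vier{\o} (2013). ``Reverse Bayesianism'': A choice-based theory of growing awareness, \emph{American Economic Review} 103, 2790--2810.
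\item Karni, E. and M.-L. Vier{\o} (2017). Awareness of unawareness: A theory of decision making in the face of ignorance, \emph{Journal of Economic Theory} 168, 301--328.
\item Kingman, J.F.C. (1978). The representation of partition structures, \emph{Journal of the London Mathematical Society} 18, 374--380.
\item Pitman, J. (1995). Exchangeable and partially exchangeable random partitions, \emph{Probability Theory and Related Fields} 102, 145--158.
\item Rudin, W. (1987). \emph{Real and Complex Analysis}, 3rd edition, McGraw-Hill.
\item Schipper, B.C. (2025). Predicting the unpredictable under subjective expected utility, arXiv:2403.01421, version of February 2025.
\item Walley, P. (1996). Inferences from multinomial data: Learning about a bag of marbles, \emph{Journal of the Royal Statistical Society B} 58, 3--57.
\item Zabell, S.L. (1997). The continuum of inductive methods revisited, in: J. Earman and J.D. Norton (eds.), \emph{The Cosmos of Science}, University of Pittsburgh Press, 351--385.
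\end{list}
}

\end{document}
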